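# A short proof of the radius bound for the rainbow connection number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju, Chandran, Rajendraprasad and Ramaswamy proved that a bridgeless graph of radius $r$, whose longest isometric cycle has length $\zeta$, has rainbow connection number at most $\sum_{i=1}^r\min\{2i+1,\zeta\}\le r(r+2)$. We give a short, self-contained proof of this theorem and of its strengthening by Huang, Li, Li and Sun. In place of the earlier ear-by-ear construction, we delete some edges at a central vertex, take a breadth-first search tree, and colour its edges by depth.

## 1. Introduction

A walk in an edge-coloured graph is *rainbow* if no colour occurs on it twice. A colouring is *rainbow* if every two vertices are joined by a rainbow path. The *rainbow connection number* $rc(G)$ of a connected graph $G$ is the least number of colours in a rainbow colouring [4].

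A graph is *bridgeless* if it is connected and every edge lies on a cycle. A cycle is *isometric* if the distance between any two of its vertices is the same in the cycle as in the graph. For a bridgeless graph with at least two vertices, let

- $\eta$ be the least integer such that every edge lies on a cycle of length at most $\eta$;
- $\zeta$ be the length of a longest isometric cycle;
- $k$ be the length of a longest induced cycle (the *chordality*).

**Theorem 1.** *Let $G$ be a simple bridgeless graph of radius $r\ge1$. Then $\eta\le\zeta\le k$ and*

$$rc(G)\le\sum_{i=1}^{r}\min\{2i+1,\eta\}.$$

*In particular, the same bound holds with $\zeta$ or $k$ in place of $\eta$, and we have $rc(G)\le r(r+2)$ and $rc(G)\le r\zeta\le rk$.*

**Previous work.** The bound in terms of $\zeta$, together with its sharpness, is the main theorem of Basavaraju, Chandran, Rajendraprasad and Ramaswamy [2]. Huang, Li, Li and Sun [7] replaced $\zeta$ by $\eta$. Dong and Li [6] extended the bound $r(r+2)$ to graphs with bridges.

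These three proofs, the only ones I know, use the same construction. They enlarge a connected set of vertices by adding shortest ears one at a time, and colour each ear from its two ends with two pools of colours. When a new ear meets an old one, it is rerouted. One must then show that it is still a shortest ear and that its partial colouring extends. Finally, pairs of vertices are checked by cases according to their positions on the ears. The shortest-ear method goes back to the work of Chvátal and Thomassen on orientations [5], and is still used in that setting [1].

**What is new.** The contribution is the proof of Lemma 3 below, which replaces this whole construction. A classical observation on dominating sets, applied to an auxiliary graph on the *edges* at one vertex, lets us take all the required cycles to be fundamental cycles of a single tree. The colour of a tree edge is simply its depth, so overlapping cycles agree automatically. There is no rerouting, no partial colouring to maintain, and no splitting of cycles into halves. One rule connects all pairs of vertices.

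The remaining ingredients are known. The induction on the radius follows [2, 5], Lemma 2 is from [3], and Lemma 4 is from [2]. The extremal examples in Section 3 are also from [2]. All of these are proved here, so no outside result is assumed.

## 2. The proof

Graphs are finite and loopless. Because we contract subgraphs, we allow parallel edges in this section, and two parallel edges form a cycle of length 2. An $x$–$y$ walk contains an $x$–$y$ path, so it is enough to find rainbow walks. For the same reason:

$(\ast)$ *A closed walk that uses an edge $e$ exactly once contains a cycle through $e$.*

A vertex set $A$ *dominates* the vertices that lie in $A$ or have a neighbour in $A$. It is *dominating* if it dominates every vertex. A *private neighbour* of $a\in A$ is a vertex outside $A$ whose only neighbour in $A$ is $a$.

**Lemma 2** (Bollobás and Cockayne [3]). *Every graph without isolated vertices has a dominating set in which every member has a private neighbour.*

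*Proof.* Among the smallest dominating sets, choose $A$ to induce as many edges as possible. Suppose that $a\in A$ has no private neighbour. Then $A-a$ dominates every vertex other than $a$. By minimality it does not dominate $a$, so $a$ has no neighbour in $A$. Let $b$ be any neighbour of $a$. Then $b\notin A$, and $b$ has a neighbour in $A-a$. Hence $A-a+b$ is a dominating set of the same size that induces more edges, a contradiction. ∎

The next lemma is the main step.

**Lemma 3.** *Let $u$ be a vertex of a graph $G$, and suppose that every edge at $u$ lies on a cycle of length at most $m$. Then $G$ has a connected subgraph $H$ that contains $u$ and all its neighbours and satisfies $rc(H)\le m$.*

*Proof.* Call the edges at $u$ *spokes*. Every cycle through $u$ contains exactly two spokes. Call two distinct spokes *mates* if they lie on a common cycle of length at most $m$. Every spoke has a mate, so Lemma 2 applies to the graph on the spokes in which mates are adjacent. It partitions the spokes into sets $A$ and $B$ such that

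1. every $b\in B$ has a mate in $A$;
2. for every $a\in A$, some $b\in B$ has $a$ as its only mate in $A$.

Let $T$ be a breadth-first search tree, rooted at $u$, of the component of $G-B$ that contains $u$. Write $d(x)$ for the depth of $x$ in $T$, which is its distance from $u$ in $G-B$.

Let $b=uv\in B$. By (1), $d(v)\le m-1$. So descending $T$ from $u$ to $v$ and returning along $b$ gives a cycle $C_b$ of length at most $m$. The first edge of $C_b$ is therefore a mate of $b$ in $A$. By (2), every $a\in A$ occurs as such a first edge. Thus the union $H$ of $u$ and the cycles $C_b$ contains every spoke.

Colour each tree edge of $H$ with the depth of its deeper end, and give the edges of $B$ colour $m$. The colours around each $C_b$ then read

$$1,\,2,\,\dots,\,j,\,m\qquad\text{for some } j<m.$$

Let $x,y$ be distinct vertices of $H$ with $d(x)\le d(y)$. From $y$, go forward along a cycle $C_b$ containing $y$ until you reach $u$. This uses distinct colours greater than $d(y)$. Then descend $T$ to $x$. This stays in $H$ and uses the colours $1,\dots,d(x)$. The resulting walk is rainbow. ∎

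**Lemma 4** ([2]). *A shortest cycle $C$ through an edge $e$ is isometric.*

*Proof.* Otherwise two vertices of $C$ are joined by a path $P$ shorter than both arcs of $C$ between them. Add to $P$ the arc containing $e$ if $e\notin P$, and the other arc if $e\in P$. This gives a closed walk that is shorter than $C$ and uses $e$ exactly once. By $(\ast)$, this contradicts the choice of $C$. ∎

**Proof of Theorem 1.** Lemma 4 gives $\eta\le\zeta$. Isometric cycles of a simple graph are induced, so $\zeta\le k$.

Fix an integer $\ell\ge 2$. We prove the following statement by induction on $r$. The theorem follows by taking $\ell=\eta$ and letting $u$ be a central vertex.

> If every vertex of $G$ is within distance $r$ of $u$, and every edge lies on a cycle of length at most $\ell$, then $rc(G)\le\sum_{i=1}^r\min\{2i+1,\ell\}$.

For $r=0$ the graph is a single vertex and needs no colours. Let $r\ge1$ and put $m=\min\{2r+1,\ell\}$. A shortest cycle $C$ through a given edge at $u$ is isometric, so it has a vertex at distance $\lfloor |C|/2\rfloor$ from $u$ in $G$. Hence $|C|\le 2r+1$, and so $|C|\le m$. Let $H$ be the subgraph given by Lemma 3.

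Form $G/H$ by identifying the vertices of $H$ to one vertex $h$ and deleting loops. Since $H$ contains $u$ and all its neighbours, every vertex of $G/H$ is within distance $r-1$ of $h$. By $(\ast)$, every edge of $G/H$ still lies on a cycle of length at most $\ell$. So the induction hypothesis applies to $G/H$.

Take optimal rainbow colourings of $H$ and $G/H$ with disjoint sets of colours, and give any remaining edge of $G$ a colour already used. Given $x,y\in V(G)$, take a rainbow path between their images in $G/H$. It visits $h$ at most once. Replacing that visit, if there is one, by a rainbow path in $H$ gives a rainbow $x$–$y$ path in $G$. Therefore

$$rc(G)\le rc(H)+rc(G/H)\le m+\sum_{i=1}^{r-1}\min\{2i+1,\ell\}.\qquad ∎$$

## 3. Sharpness

For completeness we include the examples of [2], which show that the bounds cannot be improved.

**Theorem 5** ([2]). *Let $r\ge1$ and $3\le z\le 2r+1$ be integers, and put $M=\sum_{i=1}^r\min\{2i+1,z\}$.*

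*(a) There is a simple bridgeless graph $G$ of radius $r$ with $\eta=\zeta=k=z$ and $rc(G)=M$.*

*(b) For every $\kappa\ge2$, there is a simple $\kappa$-connected graph of radius $r$ whose rainbow connection number is $r(r+2)$.*

*Proof.* (a) Put $m_i=\min\{2i+1,z\}$. To form an *arm*, take vertices $x_0,\dots,x_r$. For $1\le i\le r$, join $x_{i-1}$ to $x_i$ both by an edge $e_i$ and by a *detour*, a path of length $m_i-1$ with new inner vertices. Call $x_0$ the *tip*. Let $G$ consist of $M^r+1$ arms with their vertices $x_r$ identified to one vertex $u$.

The only cycles of $G$ are those formed by an edge $e_i$ and its detour. So $G$ is bridgeless and $\eta=\zeta=k=m_r=z$. Every vertex on the $i$th cycle of an arm is within distance $(r-i)+\lfloor m_i/2\rfloor\le r$ of $u$. Distinct tips are at distance $2r$. Hence the radius is exactly $r$.

By Theorem 1, an optimal rainbow colouring uses at most $M$ colours. Some two arms therefore have the same sequence of colours on $e_1,\dots,e_r$. For each $i$, a rainbow path between their tips passes between $x_{i-1}$ and $x_i$ in both arms. It cannot use both copies of $e_i$, so it takes at least one of the two detours. Its length is thus at least $\sum_i\bigl(1+(m_i-1)\bigr)=M$. Hence $rc(G)=M$.

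(b) Take $G$ from (a) with $z=2r+1$, so that $M=r(r+2)$. Enlarge each non-tip vertex $v$ to a clique $K_v\ni v$ of $\kappa$ vertices, and put $K_v=\{v\}$ for each tip. For every detour edge $vw$, join $K_v$ completely to $K_w$. Leave the edges $e_i$ unchanged.

The detours form a spanning tree of $G$ whose leaves are the tips. Deleting fewer than $\kappa$ vertices leaves a vertex in every non-tip clique, so the new graph is $\kappa$-connected.

For $i\ge1$, the vertices of $K_{x_i}$ are within distance $r-i+1\le r$ of $u$. If $v$ is an inner vertex of a detour, then all vertices of $K_v$ are as close to $u$ as $v$ is. So every vertex is still within distance $r$ of $u$.

Collapsing the cliques turns a path between two tips into a walk in $G$ that is no longer and uses the same edges $e_i$. So distinct tips remain at distance $2r$, and the radius is $r$. For the same reason, the pigeonhole argument of (a) still applies and gives rainbow connection number $M$. ∎

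## 4. Two remarks

**The colouring can be found in polynomial time.** Lemma 3 uses only the conclusion of Lemma 2, so no minimum dominating set has to be computed. Start with $A$ equal to the whole vertex set of the auxiliary graph. While some $a\in A$ has no private neighbour, delete $a$ if $A-a$ is dominating, and otherwise make the exchange in the proof of Lemma 2. Each step either decreases $|A|$, or preserves $|A|$ and increases the number of induced edges. The process therefore stops after polynomially many steps.

**The same tree proves the orientation theorem.** In Lemma 3, direct the tree edges of $H$ away from $u$ and the edges of $B$ towards $u$. Every $C_b$ becomes a directed cycle, so each vertex of $H$ can reach $u$, and be reached from $u$, in at most $m-1$ steps. The same contraction and induction then give an orientation of $G$ in which all distances to and from a central vertex are at most

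$$\sum_{i=1}^r\min\{2i,\eta-1\}\le r^2+r.$$

This is the radius theorem of Chvátal and Thomassen [5], in the refined form of [7].
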